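# The intermediate models of Radin forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be the club added by Radin forcing with an arbitrary coherent sequence of normal measures. We prove that every intermediate model of ZFC contains a largest subset of $C$ modulo finite sets, and is generated by that subset. This proves a conjecture of Benhamou and Gitik, previously known only for $o(\kappa)<\kappa^+$. We also show that every subforcing is locally Radin forcing with a restricted set of stems. The same method proves their conjecture that the nontrivial subforcings of Prikry forcing with P-points are again Prikry forcings.

## 1. Introduction

An *intermediate model* of a generic extension $V[G]$ is a transitive model $M$ of ZFC with $V\subseteq M\subseteq V[G]$. These are exactly the models $V[G\cap\mathbb B]$, where $\mathbb B\in V$ is a complete subalgebra of the regular open algebra of the forcing [9, Lemma 15.43]. They are also exactly the models $V[A]$, where $A\in V[G]$ is a set of ordinals.

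### Previous results

Gitik, Kanovei and Koepke [8] proved that every intermediate model of a Prikry extension by a normal measure is generated by a subsequence of the Prikry sequence. Benhamou and Gitik extended this to the Magidor–Radin forcing of a coherent sequence in three stages:

- for $o(\kappa)$ below the first measurable cardinal of the sequence [1];
- for $o(\kappa)<\kappa$ [2];
- when $o(\alpha)<\alpha^+$ for $\alpha=\kappa$ and for all $\alpha$ in the generic club [3].

The subforcings are described in the first two cases, but not in the third. The bound $o(\kappa)<\kappa^+$ is the best previously known; see the accounts in [5, 6]. It excludes every case in which $\kappa$ remains regular. Benhamou and Gitik conjectured that no bound is needed [1, §8, Question 1].

They also proved that, in a tree Prikry extension by P-points, every new set of ordinals singularizes $\kappa$ [1, Theorem 6.7]. They conjectured that every subforcing is then a Prikry forcing [1, §8, Question 2], and left open even whether each subset of $\kappa^+$ is equivalent to an $\omega$-sequence. For pairwise distinct normal measures, Koepke, Räsch and Schlicht [10] had shown that the extension is minimal. Some hypothesis on the ultrafilters is necessary, since tree Prikry forcing can add Cohen subsets of $\kappa$ [1, 4].

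### New results

We prove both conjectures. For convenience we count $\kappa$ as a member of the generic club. We write $X\subseteq^*Y$ when $X\setminus Y$ is **finite**.

**Theorem A.** *Let $G$ be generic for Radin forcing with a coherent sequence of normal measures, with no restriction on $o(\kappa)$, and let $C$ be the generic club. For every intermediate model $M$ there is a closed set $D_M\subseteq C$ such that*

1. *$M=V[D_M]$;*
2. *$B\subseteq^*D_M$ for every $B\in M$ with $B\subseteq C$.*

Clause 1 is the first conjecture. Clause 2 makes the generator canonical: $M=N$ if and only if $D_M$ and $D_N$ differ by a finite set.

For a set $\Sigma$ of stems, let $R_\Sigma$ be the suborder of Radin forcing consisting of the conditions whose stem lies in $\Sigma$.

**Theorem B.** *Let $\mathbb B$ be a complete subalgebra of the algebra of this forcing. For densely many $a\in\mathbb B$ there is a set of stems $\Sigma$ such that $\mathbb B{\restriction}a\cong\mathrm{RO}(R_\Sigma)$ and $R_\Sigma$ has the Prikry property.*

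**Corollary.** *If $M\subsetneq N$ are intermediate models as in Theorem A, then some subset of $C$ of order type $\omega$ belongs to $N\setminus M$. In particular, $V[G]$ contains no generic, over any intermediate model, for an atomless $\sigma$-distributive forcing of that model.*

*Proof.* We have $D_M\subseteq^*D_N$. Since $M\ne N$, the set $D_N\setminus D_M$ is infinite. Its first $\omega$ elements form a set in $N$, which is not in $M$ by clause 2. ∎

**Theorem C.** *Let $P(\mathbb U)$ be the tree Prikry forcing for $\kappa$-complete nonprincipal P-points $\mathbb U=\langle U_a:a\in[\kappa]^{<\omega}\rangle$ on $\kappa$. Let $\mathbb B$ be a complete subalgebra of $\mathrm{RO}(P(\mathbb U))$. For densely many $c\in\mathbb B$, either $c$ is an atom, or*
$$\mathbb B{\restriction}c\cong\mathrm{RO}(P(\mathbb W))$$
*for a tree $\mathbb W$ of P-points, each Rudin–Keisler below some $U_a$. Thus every intermediate model other than $V$ is a tree Prikry extension by P-points.*

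Radin forcing also has a version whose generic sequence consists of measure sequences. In §7 we show that the first conjecture fails if it is read literally for that version. We do not give an intrinsic characterization of the sets $\Sigma$ that occur in Theorem B.

### Method

By the Prikry property, each initial segment of $C$ predicts a truth value for each element of $\mathbb B$. Predicting a subset of $\kappa$ from stems, and locating generic points where the predictions fail, is the idea of [8], developed in [1–3]. Our use of it was also guided by the canonical Ramsey theorem of Prömel and Voigt [11].

Here we predict the whole subalgebra at once. A counting argument shows that the sequence of predictions belongs to $M$. The generator consists essentially of the places where the prediction changes. The main step, Lemma 4.1, shows that each new prediction is determined by its place and the earlier predictions. It treats each measure separately, so the measures need not be separated by disjoint sets, and repeat points are allowed.

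## 2. Preliminaries

We write $q\le p$ when $q$ is stronger. We identify a generic filter $G$ with the ultrafilter it generates on the regular open algebra, and write $G(b)\in\{0,1\}$ for the truth value of $b\in G$. We allow $-1$ as the left endpoint of an interval.

### The forcing

Fix a coherent sequence $\langle U(\alpha,i):i<o(\alpha)\rangle$ of normal measures. Put
$$F(\alpha)=\bigcap_{i<o(\alpha)}U(\alpha,i),$$
with $F(\alpha)=\mathcal P(\alpha)$ if $o(\alpha)=0$. In both cases $F(\alpha)$ is closed under diagonal intersections and under intersections of fewer than $\alpha$ sets.

Call a set of ordinals $O\in V$ *open* if $O\cap\alpha\in F(\alpha)$ for every $\alpha\in O$. Unions and finite intersections of open sets are open, and so are ordinals and intervals $(\alpha,\beta]$. By coherence, every member of $F(\alpha)$ has an open subset in $F(\alpha)$ [3, §2.1]. The word *closed* always refers to the usual order topology.

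A *stem* is a finite set of ordinals with maximum $\kappa$. The forcing $R_\kappa$ consists of pairs $p=(s^p,O^p)$, where $s^p$ is a stem, $O^p$ is open, and $s^p\subseteq O^p\subseteq\kappa+1$. Put $q\le p$ if $s^q\supseteq s^p$ and $O^q\subseteq O^p$. Put $q\le^*p$ if, in addition, the stems are equal. Conditions with the same stem are compatible. A set $X$ *obeys* $p$ if $s^p\subseteq X\subseteq O^p$.

This is the usual forcing $\mathbb M[\vec U]$ in different notation. Attach to each $\alpha\in s^p$ the part of $O^p$ strictly between $\alpha$ and its predecessor in $s^p$. The conditions for which this part is empty whenever $o(\alpha)=0$ form a $\le^*$-dense suborder of both presentations. For the sake of an induction we allow $o(\kappa)=0$; then $\kappa$ is just an isolated top point.

For generic $G$, let $C$ be the union of its stems, and put $C_\alpha=C\cap(\alpha+1)$. We use the following standard facts [7, §5], [3, §2.1].

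- **(R1)** Every condition has a direct extension deciding any given statement.
- **(R2)** $C$ is closed, and $G$ consists of the conditions that $C$ obeys. For $\beta\in C$, the conditions of $R_\beta$ obeyed by $C_\beta$ form a $V$-generic filter $G_\beta$.
- **(R3)** If $\beta\in C$ and $A\in F(\beta)$, then $C\cap(\alpha,\beta)\subseteq A$ for some $\alpha<\beta$. In particular, limit points of $C$ are measurable in $V$.

### Functions of finite sets

Let $g$ be a function on $[\beta]^{<\omega}$, with values written $g[s]$. For $Y\subseteq\beta$, possibly in a generic extension, write $g[Y]=i$ if there is a finite $s\subseteq Y$ such that $g[t]=i$ for all finite $t$ with $s\subseteq t\subseteq Y$.

Call $\nu<\beta$ *silent for $g$* if $g[s\cup\{\nu\}]=g[s]$ for every finite $s\subseteq\nu$. Removing silent points from the top of a finite set gives:

- **(S)** If $Y'$ end-extends $Y$ and every point of $Y'\setminus Y$ is silent for $g$, then $g[Y]$ exists if and only if $g[Y']$ does, and they are equal.

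Let $\dot x$ be an $R_\kappa$-name for an element of $\{0,1,2\}$. For finite $s\subseteq\kappa$, let $\dot x[s]$ be the unique value forced by some condition with stem $s\cup\{\kappa\}$. It exists by (R1). For $b\in\mathrm{RO}(R_\kappa)$, define $b[s]$ in this way from the name for $G(b)$.

**Lemma 2.1.**

1. *The set of points silent for $s\mapsto\dot x[s]$ belongs to $F(\kappa)$.*
2. *$\dot x[C\cap\kappa]=\dot x^G$.*
3. *$\dot x[C_\alpha]$ exists for every $\alpha<\kappa$.*

*Proof.* Suppose $(s\cup\{\kappa\},O)$ decides $\dot x$. If $t$ is finite and $s\subseteq t\subseteq O\cap\kappa$, then $(t\cup\{\kappa\},O)$ extends this condition, so $\dot x[t]=\dot x[s]$. Applying this to a condition in $G$ gives (2).

For (1), choose such a set $O_s$ for each $s$. Every point of the diagonal intersection $\{\nu<\kappa:\forall s\in[\nu]^{<\omega}\ \nu\in O_s\}$ is silent.

For (3), assume $C_\alpha\neq\emptyset$ and let $\gamma=\max C_\alpha$. Given $(s,O)\in R_\gamma$, directly extend $(s\cup\{\kappa\},O\cup(\gamma,\kappa])$ to decide $\dot x$, and restrict the result to $\gamma+1$. This shows that for densely many $r\in R_\gamma$, the value $\dot x[t]$ is constant on the finite sets $t$ obeying $r$. One such $r$ lies in $G_\gamma$. ∎

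**Lemma 2.2.** *Suppose $q\in G$, $\beta\in C\cap\kappa$ and $s^q\cap\kappa\subseteq\beta+1$. Let $\varphi(C_\beta)$ be a statement true in $V[C_\beta]$, with parameters in $V$. If $q$ forces*
$$\text{“if }\beta\in\dot C\text{ and }V[\dot C_\beta]\models\varphi(\dot C_\beta),\text{ then }\dot x=i\text{”},$$
*then $\dot x[C_\beta]=i$.*

*Proof.* Take $(s,O)\in G_\beta$ forcing $\varphi$, with $s^q\cap\kappa\subseteq s$ and $O\subseteq O^q$. For every finite $t$ with $s\subseteq t\subseteq C_\beta$, the condition
$$\bigl(t\cup\{\kappa\},\ O\cup(O^q\setminus(\beta+1))\bigr)$$
extends $q$ and forces $\dot x=i$. ∎

## 3. Predictions and jumps

Throughout §§3–4, fix a complete subalgebra $\mathbb B\subseteq\mathrm{RO}(R_\kappa)$ and a condition $p$. Let $\delta=\max(s^p\cap\kappa)$, with $\delta=-1$ if $s^p=\{\kappa\}$.

To *shrink $p$ to* a set $A\in F(\kappa)$ is to replace $O^p\cap(\delta,\kappa)$ by an open subset of $A\cap O^p\cap(\delta,\kappa)$ that lies in $F(\kappa)$. The result is a direct extension of $p$.

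In a generic extension, define the *predictions* $h_\alpha:\mathbb B\to2$ by
$$h_\alpha(b)=b[C_\alpha]\quad(\delta\le\alpha<\kappa),\qquad h_\kappa(b)=b[C\cap\kappa]=G(b).$$

Call $\beta\in(\delta,\kappa)$ a *jump* if there is no $\alpha\in[\delta,\beta)$ such that $\xi\mapsto h_\xi$ is constant on $[\alpha,\beta]$. Let $J$ consist of the jumps together with $\kappa$.

A limit of jumps below $\kappa$ is a jump. Since $C$ is closed, every jump belongs to $C$. So $J$ is a closed subset of $C$. For $\beta<\kappa$, both $\langle h_\alpha:\alpha\le\beta\rangle$ and $J\cap(\beta+1)$ are computed from $C_\beta$.

**Lemma 3.1.** *We can shrink $p$ to a condition $p_1$, and find maps $\langle\rho_\alpha:\delta\le\alpha<\kappa\rangle\in V$ from $\mathbb B$ to $\mathbb B$, such that $p_1$ forces*
$$h_\alpha(b)=G(\rho_\alpha(b))\quad\text{for all }\alpha\in[\delta,\kappa)\text{ and }b\in\mathbb B.$$

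*Proof.* If $o(\kappa)=0$, shrink to $\emptyset$ and use identity maps. Otherwise $\kappa$ is inaccessible.

Put $b\sim_\alpha b'$ if $b[s]=b'[s]$ for all finite $s\subseteq\alpha+1$. This relation has fewer than $\kappa$ classes on $\mathbb B$. Choose a representative of each class, and let $\rho_\alpha(b)$ be the representative of the class of $b$. By Lemma 2.1(1), the set $A_\alpha$ of points silent for all these representatives belongs to $F(\kappa)$. Shrink $p$ to
$$\{\nu<\kappa:\forall\alpha\in[\delta,\nu)\ \ \nu\in A_\alpha\}.$$
The resulting condition forces $C\cap(\alpha,\kappa)\subseteq A_\alpha$ for all $\alpha\in[\delta,\kappa)$. By (S),
$$b[C_\alpha]=\rho_\alpha(b)[C_\alpha]=\rho_\alpha(b)[C\cap\kappa]=G(\rho_\alpha(b)).\qquad∎$$

Thus there are $\mathbb B$-names that $p_1$ forces to equal $\langle h_\alpha\rangle$ and $J$. Consequently, for any absolute statement $\varphi$ about these objects and parameters in $V$, there is an element $[\![\varphi]\!]$ **of $\mathbb B$** such that
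$$p_1\Vdash\ \varphi\leftrightarrow[\![\varphi]\!]\in\dot G.$$

The next lemma says that silence only needs to be checked at jumps.

**Lemma 3.2.** *Let $c\in\mathbb B$, and let $N\subseteq\kappa$ be an open set of points silent for $c$. If $\delta\le\alpha\le\beta\le\kappa$ and all jumps in $(\alpha,\beta]$ belong to $N$, then $h_\alpha(c)=h_\beta(c)$.*

*Proof.* By induction on $\beta>\alpha$, it suffices to find $\xi\in[\alpha,\beta)$ with $h_\xi(c)=h_\beta(c)$.

If $\beta<\kappa$ is not a jump, this follows from the definition. If $\beta$ is a jump, then $\beta\in C\cap N$. As $N$ is open, (R3) gives $\xi\in[\alpha,\beta)$ with $C\cap(\xi,\beta]\subseteq N$, and (S) applies. If $\beta=\kappa$, use Lemma 2.1(1), (R3) and (S). ∎

## 4. The reduction lemma

Say that $\beta\in(\delta,\kappa]$ *reduces* $b\in\mathbb B$ if there are, in $V$, a set $O\in F(\beta)$ and a sequence $\langle c_\alpha:\delta\le\alpha<\beta\rangle$ in $\mathbb B$ such that $p_1$ forces, for all $\alpha\in[\delta,\beta)$,
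$$\beta\in J\ \text{ and }\ J\cap(\alpha,\beta)\subseteq O\quad\Longrightarrow\quad h_\beta(b)=h_\alpha(c_\alpha).\tag{1}$$
The hypothesis of (1) concerns only $J$. It places no restriction on the other points of $C$.

By Lemmas 2.1(1) and 3.2, $\kappa$ reduces every $b$, with $c_\alpha=b$.

**Lemma 4.1.** *The set of $\beta\in(\delta,\kappa)$ that reduce every element of $\mathbb B$ belongs to $F(\kappa)$.*

*Proof.* Otherwise there is a measure $U=U(\kappa,j)$ such that $U$-almost every $\beta$ fails to reduce some $b_\beta$. So it suffices to fix such a measure $U$ and an arbitrary sequence $\langle b_\beta:\delta<\beta<\kappa\rangle$ in $\mathbb B$, and to show that $U$-almost every $\beta$ reduces $b_\beta$.

In a generic extension, put
$$e(\beta)=\begin{cases}h_\beta(b_\beta)&\text{if }\beta\text{ is a jump},\\2&\text{otherwise.}\end{cases}$$
This value is computed from $C_\beta$, so for $\beta\in C$ it is given by an $R_\beta$-name. Let $g_\beta:[\beta]^{<\omega}\to3$ be the function associated with that name in §2.

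By normality of $U$, there are $g:[\kappa]^{<\omega}\to3$ and $Z\in U$, with $Z\subseteq(\delta,\kappa)$, such that $g_\beta=g{\restriction}[\beta]^{<\omega}$ for all $\beta\in Z$. Let $L$ be the largest open set of points silent for $g$. Lemma 2.1, applied to $R_\gamma$, gives
$$L\cap\gamma\in F(\gamma)\quad(\gamma\in Z),\qquad\qquad e(\gamma)=g[C\cap\gamma]\quad(\gamma\in Z\cap C).\tag{2}$$

For $\alpha\in[\delta,\kappa)$, let $n(\alpha)$ be the least member of $J\cap Z$ above $\alpha$, if there is one. Define
$$c_\alpha=[\![\,n(\alpha)\text{ exists and }e(n(\alpha))=1\,]\!]\in\mathbb B.$$
By diagonal intersection, choose an open $N\in F(\kappa)$ such that each $\nu\in N$ is silent for all $c_\alpha$ with $\alpha<\nu$.

Fix $\beta\in Z\cap N$, and put $O=L\cap N\cap\beta\in F(\beta)$. We show that $O$ and the $c_\alpha$ witness that $\beta$ reduces $b_\beta$. Let $G\ni p_1$ be generic, and suppose that $\beta\in J$, $\alpha\in[\delta,\beta)$ and $J\cap(\alpha,\beta)\subseteq O$.

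**Claim 1.** *For every $\nu\in[\alpha,\beta)$, we have $h_\nu(c_\nu)=e(n(\nu))$.*

Put $\gamma=n(\nu)$; it exists and is at most $\beta$. All jumps in $(\nu,\gamma]$ lie in $N\setminus(\nu+1)$, which is an open set of points silent for $c_\nu$. Lemma 3.2 gives $h_\nu(c_\nu)=h_\gamma(c_\nu)$. Both the fact that $n(\nu)=\gamma$ and the value $e(\gamma)\in\{0,1\}$ are computed from $C_\gamma$. Below $p_1$ they determine $G(c_\nu)$. So Lemma 2.2 gives $h_\gamma(c_\nu)=e(\gamma)$, proving the claim.

**Claim 2.** *If $\nu\in[\alpha,\beta)$ and $g[C_\nu]=i\in\{0,1\}$, then $h_\nu(c_\nu)=i$.*

Choose a finite $s$ with $s^p\cap\kappa\subseteq s\subseteq C_\nu$, large enough that $g[s]=i$ and $c_\nu[s]=h_\nu(c_\nu)$. We have $s\cup\{\beta\}\subseteq C\subseteq O^{p_1}$, $g_\beta[s]=i$ and $L\cap\beta\in F(\beta)$. Hence there is a condition $r\le p_1$, not necessarily in $G$, such that
$$s^r=s\cup\{\beta,\kappa\},\qquad O^r\cap(\nu,\beta)\subseteq L,\qquad r\Vdash e(\beta)=i.$$
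Since $i\ne2$, this condition forces that $\beta$ is a jump, and so that $\nu<n(\nu)\le\beta$. By (2) and (S), it forces
$$e(n(\nu))=g[\dot C\cap n(\nu)]=g[\dot C\cap\beta]=e(\beta)=i.$$
Therefore $c_\nu[s\cup\{\beta\}]=i$. But $\beta\in N$ is silent for $c_\nu$, so $c_\nu[s]=i$. This proves the claim.

Now let $Y=J\cap Z\cap(\alpha,\beta]$ and $i=e(n(\alpha))\in\{0,1\}$. We prove by induction on $\gamma\in Y$ that $e(\gamma)=i$. This holds for $\gamma=\min Y=n(\alpha)$.

For larger $\gamma$, let $\nu=\sup(Y\cap\gamma)$. Then $\nu\in J$, since $J$ is closed. Either $\nu=\gamma\in Z$, or $\nu\in J\cap(\alpha,\beta)\subseteq L$. In both cases $L\cap\nu\in F(\nu)$.

There is $\gamma'\in Y\cap\gamma$ with $C\cap[\gamma',\nu)\subseteq L$: take $\gamma'=\nu$ if the supremum is attained, and use (R3) otherwise. By (S), (2) and the induction hypothesis,
$$g[C\cap\nu]=g[C\cap\gamma']=e(\gamma')=i.$$
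If $\nu=\gamma$, this says that $e(\gamma)=i$. If $\nu<\gamma$, then $\nu\in L$, so $g[C_\nu]=i$ as well. In this case $n(\nu)=\gamma$, and the two claims give $e(\gamma)=h_\nu(c_\nu)=i$.

This completes the induction. Taking $\gamma=\beta$ and using Claim 1 at $\alpha$, we obtain
$$h_\beta(b_\beta)=e(\beta)=e(n(\alpha))=h_\alpha(c_\alpha).\qquad∎$$

Let $p_2$ be obtained by shrinking $p_1$ to the set in Lemma 4.1. Then every point of $O^{p_2}$ above $\delta$, including $\kappa$, reduces every element of $\mathbb B$.

## 5. Proofs of Theorems A and B

Both theorems follow from a normal form for complete subalgebras.

**Theorem 5.1.** *Let $\mathbb B\subseteq\mathrm{RO}(R_\kappa)$ be a complete subalgebra and let $p\in R_\kappa$. There are $q\le^*p$ and a $\mathbb B$-name $\dot D$ with the following properties.*

*(a) $q$ forces that $\dot D$ is closed and $s^q\subseteq\dot D\subseteq\dot C$.*

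*(b) For every $b\in\mathbb B$ and every stem $s\supseteq s^q$, there are a condition $r$ with stem $s$ and an $i<2$ such that*
$$q\Vdash\text{“if }\dot D\text{ obeys }r,\text{ then }\dot G(b)=i\text{”}.$$

*(c) $q$ forces that $B\subseteq^*\dot D$ for every $B\subseteq\dot C$ in $V[\dot G\cap\mathbb B]$.*

*Proof.* We use induction on $|s^p|$, simultaneously for all $\kappa$ and $\mathbb B$. Take $\delta$, $h_\alpha$, $J$ and $p_2$ as in §§3–4.

If $\delta=-1$, put $q=p_2$ and $D=J$.

Otherwise, let $\mathbb B_0$ be the set of $a\in\mathrm{RO}(R_\delta)$ for which some $a'\in\mathbb B$ satisfies
$$p_2\Vdash a\in\dot G_\delta\leftrightarrow a'\in\dot G.$$
By genericity of $G_\delta$ and $G$, this is a complete subalgebra. Below $p_2$, the filter $G_\delta\cap\mathbb B_0$ has a $\mathbb B$-name. By Lemma 3.1, $\mathbb B_0$ contains the $R_\delta$-Boolean value
$$\bar b=\|h_\delta(b)=1\|$$
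for every $b\in\mathbb B$.

Apply the induction hypothesis to $\mathbb B_0$ and $(s^p\cap(\delta+1),O^p\cap(\delta+1))$, obtaining $q_0$ and $\dot D_0$. Let $q$ agree with $q_0$ up to and including $\delta$, and with $p_2$ above $\delta$. Let $\dot D$ be a $\mathbb B$-name that $q$ forces to equal $D_0\cup J$.

In both cases (a) is immediate.

**Proof of (b).** If $s\not\subseteq O^q$, then $q$ forces that $D$ obeys no condition with stem $s$, and there is nothing to prove. Otherwise, list the points of $s$ above $\delta$ as $\kappa=\beta_0>\dots>\beta_m$, and put $\beta_{m+1}=\delta$.

Set $b_0=b$. Given $b_k$ with $k\le m$, choose $O_k$ and $\langle c^k_\alpha\rangle$ witnessing that $\beta_k$ reduces $b_k$. We may take $O_k$ open and contained in $(\beta_{k+1},\beta_k)$. Put $b_{k+1}=c^k_{\beta_{k+1}}$.

If $\delta=-1$, let $O'=\emptyset$ and $i=b_{m+1}[\emptyset]$. Otherwise apply the inductive clause (b) to $\bar b_{m+1}$ and the stem $s\cap(\delta+1)$, obtaining a condition $(s\cap(\delta+1),O')$ and a value $i$. Let
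$$r=(s,\ s\cup O'\cup O_0\cup\dots\cup O_m).$$
This is a condition. If $q\in G$ and $D$ obeys $r$, then (1) gives
$$G(b)=h_{\beta_0}(b_0)=h_{\beta_1}(b_1)=\dots=h_\delta(b_{m+1})=i.$$

**Proof of (c).** Suppose that $q\in G$ and that $B\in V[G\cap\mathbb B]$ is a counterexample. Since $D$ belongs to this model, we may assume that $B\subseteq C\setminus D$ and that $B$ has order type $\omega$. Then $\lambda=\sup B$ is a limit point of $C$, so it is measurable in $V$.

Say that $\gamma\in[\delta,\kappa]$ *computes* $B$ if there is a sequence $\langle b_\xi:\xi<\lambda\rangle\in V$ of elements of $\mathbb B$ such that
$$B=\{\xi<\lambda:h_\gamma(b_\xi)=1\}.$$
Since $B$ has a $\mathbb B$-name, $\kappa$ computes $B$. Let $\gamma$ be the least point that does, and fix a witnessing sequence.

We have $B\in V[C_\gamma]$. If $\gamma<\lambda$, this model is an extension by a forcing of size less than $\lambda$, so $\lambda$ is regular there. This is impossible, and hence $\gamma\ge\lambda$.

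If $\gamma=\delta$, then $B$ is an infinite subset of $C_\delta\setminus D_0$ in $V[G_\delta\cap\mathbb B_0]$. This contradicts the inductive clause (c). So $\gamma>\delta$, and minimality gives $\gamma\in J$.

In particular, $\gamma$ reduces every $b_\xi$. In $V$, choose witnesses $O_\xi\in F(\gamma)$ and $\langle c^\xi_\alpha:\delta\le\alpha<\gamma\rangle$ for all $\xi<\lambda$.

Suppose $\gamma>\lambda$. Then $\bigcap_{\xi<\lambda}O_\xi\in F(\gamma)$. By (R3), this set contains $C\cap(\alpha,\gamma)$ for some $\alpha\in[\delta,\gamma)$. By (1), $\alpha$ computes $B$, contrary to minimality.

Thus $\gamma=\lambda$. Work for a moment in $V$. For each $\alpha\in[\delta,\lambda)$, there are fewer than $\lambda$ functions from $[\alpha+1]^{<\omega}$ to $2$. So there is $f(\alpha)<\lambda$ such that
$$\forall\eta\in(\alpha,\lambda)\ \ \exists\xi\in(\alpha,f(\alpha))\ \ \forall s\in[\alpha+1]^{<\omega}\quad c^\xi_\alpha[s]=c^\eta_\alpha[s].\tag{3}$$
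The following set belongs to $F(\lambda)$:
$$O=\{\nu<\lambda:\ \nu\in O_\xi\text{ for all }\xi<\nu,\text{ and }f(\alpha)<\nu\text{ for all }\alpha\in[\delta,\nu)\}.$$

Choose $\alpha_0\in[\delta,\lambda)$ with $C\cap(\alpha_0,\lambda)\subseteq O$, and choose $\eta\in B$ above $\alpha_0$. Since $J$ is closed and $\eta\notin J$, there is $\alpha\in[\alpha_0,\eta)$ with $J\cap(\alpha,\eta]=\emptyset$. For every $\xi\le\eta$ we then have
$$J\cap(\alpha,\lambda)\subseteq O\setminus(\eta+1)\subseteq O_\xi.$$
By (1),
$$\xi\in B\iff h_\alpha(c^\xi_\alpha)=1\qquad(\xi\le\eta).\tag{4}$$

Take the $\xi$ supplied by (3) for $\alpha$ and $\eta$. Since $\eta\in O$, we have $\alpha<\xi<f(\alpha)<\eta$. Also $h_\alpha(c^\xi_\alpha)=h_\alpha(c^\eta_\alpha)$, so (4) gives $\xi\in B$. But then $\xi\in C\cap(\alpha_0,\lambda)\subseteq O$, which implies $f(\alpha)<\xi$. This is a contradiction. ∎

To apply clause (b), we need a compactness property of closed subsets of $C$.

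**Lemma 5.2.** *Let $\langle r_s\rangle\in V$ assign to each stem $s$ a condition with stem $s$. Let $D\subseteq C$ be closed with $\kappa\in D$, and let $d\subseteq D$ be finite. Then $D$ obeys $r_s$ for some stem $s\supseteq d$.*

*Proof.* For a stem $t$ with minimum $\beta$, put
$$A_t=\{\nu<\beta:\ \nu\in O^{r_{u\cup t}}\text{ for every finite }u\subseteq\nu\}.$$
This is a diagonal intersection of members of $F(\beta)$, so it belongs to $F(\beta)$.

Start with $t_0=\{\kappa\}$. Given $t_k\subseteq D$ with minimum $\beta_k$, let
$$X_k=\bigl(d\cup(D\setminus A_{t_k})\bigr)\cap\beta_k.$$
If $X_k$ is empty, stop. Otherwise put $\beta_{k+1}=\sup X_k$ and $t_{k+1}=t_k\cup\{\beta_{k+1}\}$. By (R3), $\beta_{k+1}<\beta_k$. Since $D$ is closed, $\beta_{k+1}\in D$.

The construction stops at some $s=t_m\subseteq D$. Put $\beta_{m+1}=-1$. Any $\nu\in D\setminus s$ lies in an interval $(\beta_{k+1},\beta_k)$, and so is not in $X_k$. Hence $\nu\notin d$ and $\nu\in A_{t_k}$. Taking $u=s\cap\nu$ gives $\nu\in O^{r_s}$. Thus $d\subseteq s\subseteq D\subseteq O^{r_s}$. ∎

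**Proof of Theorem A.** Write $M=V[G\cap\mathbb B]$. By density, there are $q\in G$ and $\dot D$ satisfying (a)–(c). Put $D_M=\dot D^G$. This is a closed subset of $C$ belonging to $M$, and (c) gives clause 2.

By (b) and Lemma 5.2, an element $b\in\mathbb B$ belongs to $G$ if and only if $D_M$ obeys some $r\in R_\kappa$ such that
$$q\Vdash\text{“if }\dot D\text{ obeys }r,\text{ then }b\in\dot G\text{”}.$$
The displayed relation between $r$ and $b$ belongs to $V$. Hence $G\cap\mathbb B\in V[D_M]$, and $M=V[D_M]$. ∎

**Proof of Theorem B.** Given a nonzero $a_0\in\mathbb B$, take $q\le a_0$ and $\dot D$ as in Theorem 5.1. Let $a\le a_0$ be the least element of $\mathbb B$ above $q$. Every nonzero element of $\mathbb B{\restriction}a$ is compatible with $q$. Define an order-preserving map from $R_\kappa$ into $\mathbb B{\restriction}a$ by
$$\iota(r)=a\wedge\|\dot D\text{ obeys }r\|.$$
By (b), for every $b\in\mathbb B$ and every stem $s\supseteq s^q$, there is $r$ with stem $s$ such that $\iota(r)$ *decides* $b$, meaning that $\iota(r)\le b$ or $\iota(r)\le\neg b$.

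Let $\Sigma$ be the set of stems $s\supseteq s^q$ such that $\iota(r)\ne0$ for every $r$ with stem $s$.

Suppose that $q\in G$, that $D$ obeys $r'$ and $r''$, and that $b\in\mathbb B$. We claim that $D$ obeys some $r\in R_\Sigma$ below $r'$ and $r''$ for which $\iota(r)$ decides $b$.

For $s\in\Sigma$, choose $r_s$ with stem $s$ such that $\iota(r_s)$ decides $b$. For the other stems $s\supseteq s^q$, choose $r_s$ with $\iota(r_s)=0$. Lemma 5.2 gives $s\supseteq s^q\cup s^{r'}\cup s^{r''}$ such that $D$ obeys $r_s$. Then $\iota(r_s)\in G$, so $s\in\Sigma$. The condition
$$r=(s,\ O^{r_s}\cap O^{r'}\cap O^{r''})$$
proves the claim.

If $\iota(r')\wedge\iota(r'')\ne0$, apply the claim to a generic containing this element and $q$. It follows that $r'$ and $r''$ have a common extension in $R_\Sigma$. If $0\ne b\le a$, apply it to a generic containing $b$ and $q$, with $r'=r''=q$. It follows that $\iota(r)\le b$ for some $r\in R_\Sigma$.

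Thus $\iota$ is a dense embedding of $R_\Sigma$ into $(\mathbb B{\restriction}a)\setminus\{0\}$, and $\mathrm{RO}(R_\Sigma)\cong\mathbb B{\restriction}a$. The Prikry property follows from (b), since two conditions with the same stem have a common direct extension. ∎

The proof also shows that the $R_\Sigma$-generic filter consists of the conditions obeyed by $D$, and that $D$ is the union of their stems.

## 6. Prikry forcing with P-points

A condition of $P(\mathbb U)$ is a tree $T\subseteq[\kappa]^{<\omega}$ with a trunk $t$, such that $\mathrm{Suc}_T(a)\in U_a$ whenever $t\subseteq a\in T$. We call these $a$ the *nodes* of $T$. Let $T_a$ be the restriction of $T$ with trunk $a$. The order is inclusion, and the forcing has the Prikry property [7, §1].

An ultrafilter $U$ on $\kappa$ is a *P-point* if every function $\kappa\to\kappa$ that is nonconstant modulo $U$ is ${<}\kappa$-to-one on a set in $U$. Nonprincipal Rudin–Keisler images of P-points are P-points: if $g\circ f$ is ${<}\kappa$-to-one on $A$, then $g$ is ${<}\kappa$-to-one on $f''A$.

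**Proof of Theorem C.** For $b\in\mathbb B$, let $b[a]$ be the value of $G(b)$ forced by some condition with trunk $a$. If $T$ decides $b$, then $b[a]$ is constant on the nodes of $T$. Therefore:

- **(P1)** $b[a^\frown\nu]=b[a]$ for $U_a$-almost every $\nu$.
- **(P2)** Along the generic branch, $b[a]$ is eventually equal to $G(b)$.

Call $\tau(a)=\langle b[a]:b\in\mathbb B\rangle$ the *state* of $a$. The set $Y$ of states belongs to $V$ and has size at most $\kappa$.

Fix a nonzero $c_0\in\mathbb B$ and a condition $T\le c_0$ with trunk $t$. We shrink $T$ several times, keeping its trunk.

*Step 1: the sequence of states has a $\mathbb B$-name.* Let $\pi_a:\kappa\to\kappa$ represent $\kappa$ in the ultrapower by $U_a$. Define heights of nodes by $\operatorname{ht}(t)=0$ and $\operatorname{ht}(a^\frown\nu)=\pi_a(\nu)$.

Shrink $T$ so that heights strictly increase along branches and each $\pi_a$ is ${<}\kappa$-to-one on $\mathrm{Suc}_T(a)$. By induction on levels and regularity of $\kappa$, for each $\alpha<\kappa$ there are fewer than $\kappa$ nodes of height at most $\alpha$. By density, heights are cofinal in $\kappa$ along the generic branch.

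Identify $b,b'\in\mathbb B$ when $b[a]=b'[a]$ for all nodes of height at most $\alpha$. There are fewer than $\kappa$ classes. Let $\rho_\alpha(b)$ be a chosen representative of the class of $b$.

Since $\pi_a$ represents $\kappa$, the measure $U_a$ is closed under the diagonal intersections $\{\nu:\forall\alpha<\pi_a(\nu)\ \nu\in A_\alpha\}$. By (P1), we can therefore shrink $T$ so that, for every node $a$ and every $\nu\in\mathrm{Suc}_T(a)$,
$$\rho_\alpha(b)[a^\frown\nu]=\rho_\alpha(b)[a]\qquad(b\in\mathbb B,\ \alpha<\pi_a(\nu)).$$
If $T\in G$ and $a$ is the last node of height at most $\alpha$ on the generic branch, then (P2) gives
$$\tau(a)(b)=\rho_\alpha(b)[a]=G(\rho_\alpha(b)).$$

Let $\vec\sigma$ be the sequence of states along the generic branch, starting at $t$, with consecutive repetitions deleted. We have shown that $T$ forces $\vec\sigma$ to equal the value of a $\mathbb B$-name.

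Shrink $T$ to decide whether $\vec\sigma$ is finite. If it is forced to be finite, some extension of $T$ decides its last entry. By (P2), that extension decides every element of $\mathbb B$, so there is an atom of $\mathbb B$ below $c_0$. Assume from now on that $T$ forces $\vec\sigma$ to be infinite.

*Step 2: the measures.* For a node $a$, let $\sigma(a)$ be the sequence of states from $t$ to $a$, with consecutive repetitions deleted. Shrink $T$ so that each node $a$ is either *idle*, meaning that all its successors have state $\tau(a)$, or *active*, meaning that none do.

For active $a$, let $W_a$ be the ultrafilter on $Y$ obtained as the image of $U_a$ under $\nu\mapsto\tau(a^\frown\nu)$. It is nonprincipal, since by (P1) an almost everywhere constant value would equal $\tau(a)$.

We claim that $W_a$ depends only on $\sigma(a)$. For $k<\omega$ and $Z\subseteq Y$, choose $c_{k,Z}\in\mathbb B$ equivalent below $T$ to “$\vec\sigma(k)\in Z$”. If $a$ is active and $\sigma(a)$ has length $k$, then $T_{a^\frown\nu}$ forces $\vec\sigma(k)=\tau(a^\frown\nu)$. By (P1),
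$$Z\in W_a\iff\tau(a)(c_{k,Z})=1.$$
The right side depends only on the length and last entry of $\sigma(a)$. This proves the claim, and we write $W_{\sigma(a)}$ for $W_a$.

If $T'\le T$, every node $a$ of $T'$ has an active extension in $T'$, possibly $a$ itself. Otherwise $T'_a$ would force $\vec\sigma$ to be finite. A shortest such extension $a'$ satisfies
$$\sigma(a')=\sigma(a).\tag{5}$$

Let $S=\{\sigma(a):a\text{ is a node of }T\}$. By (5), $W_\sigma$ is defined and $\mathrm{Suc}_S(\sigma)\in W_\sigma$ for every $\sigma\in S$. Let $Q$ be the tree Prikry forcing on subtrees of $S$ with these measures.

Each element of $S$ has exactly $\kappa$ successors, so $S$ is isomorphic as a tree to $[\kappa]^{<\omega}$. Transporting the measures gives $Q\cong P(\mathbb W)$, where $\mathbb W$ is a tree of P-points, each Rudin–Keisler below some $U_a$.

*Step 3: the isomorphism.* Let $c\le c_0$ be the least element of $\mathbb B$ above $T$. Using the $\mathbb B$-name from Step 1, define for $S'\in Q$
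$$\iota(S')=c\wedge\|\vec\sigma\text{ is an infinite branch of }S'\|.$$
This map preserves order. It also preserves incompatibility: if two conditions have a common branch, the longer trunk belongs to both trees, so they are compatible.

To see that $\iota(S')\ne0$, take a node $a$ of $T$ such that $\sigma(a)$ is the trunk of $S'$. The nodes $a'\supseteq a$ with $\sigma(a')\in S'$ form a condition below $T$. Indeed, at an idle node all successors remain, and at an active node almost all remain by the definition of the measures. This condition lies below $\iota(S')$.

Finally, let $0\ne b\le c$ in $\mathbb B$, and take $T'\le T$ below $b$. By (5), the sequences $\sigma(a)$, for nodes $a$ of $T'$, together with their initial segments, form a condition $S'\in Q$. Every node $a$ of $T'$ has $\tau(a)(b)=1$. So whenever $T\in G$ and $\vec\sigma$ is a branch of $S'$, (P2) gives $b\in G$. Hence $\iota(S')\le b$.

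Thus $\iota$ is a dense embedding, and $\mathbb B{\restriction}c\cong\mathrm{RO}(P(\mathbb W))$. ∎

## 7. The version with measure sequences

Let $j:V\to N$ have critical point $\kappa$, with $V_{\kappa+2}\subseteq N$. Define measures on $V_\kappa$ by
$$U_0=\{X:\kappa\in j(X)\},\qquad U_1=\{X:\langle\kappa,U_0\rangle\in j(X)\}.$$
Consider Radin forcing with the measure sequence $\langle\kappa,U_0,U_1\rangle$, as in [7, §5].

Work below the condition that allows only ordinals and pairs $\langle\beta,W\rangle$, where $W$ is a normal measure on $\beta$. The generic sequence then consists of $\omega$ blocks. Block $n$ is a Prikry sequence for a measure $W_n$ on $\beta_n$, followed by the pair $x_n=\langle\beta_n,W_n\rangle$. No reals are added.

**Proposition 7.1.** *Let $y=\langle x_0,\beta_1,x_2,\beta_3,\dots\rangle$. The model $V[y]$ is generated neither by a subsequence of the generic sequence nor by a subset of the associated club of ordinals.*

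*Proof.* The map $\langle\beta,W\rangle\mapsto\beta$ projects $U_1$ to $U_0$. It is not injective on any set in $U_1$. Otherwise the two ultrapowers would coincide, whereas $\langle\beta,W\rangle\mapsto W$ represents $U_0$ in the ultrapower by $U_1$, and no measure belongs to its own ultrapower.

Suppose $V[y]=V[z]$, where $z$ is a subsequence of either kind. Its set $I$ of positions belongs to $V$, since no reals are added. Some condition $p$ forces that $z$ has these positions, and that $y$ and $z$ are computed from each other by fixed definitions with parameters in $V$. Hence two generics containing $p$ have the same $y$ if and only if they have the same $z$.

For every sufficiently large $n$, we can extend $p$ to fix $x_0,\dots,x_{n-1}$ and then choose $x_n$ freely from a set in $U_1$. Given two such choices, cut the top measure-one set above both. In each case the remaining forcing is the product of a Prikry forcing for block $n$ with the same forcing for all other blocks. So there are pairs of generics containing $p$ that agree outside block $n$ and have any one of the following properties.

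1. They have the same $x_n$ and differ at every other position of block $n$. For this, delete the first point of the Prikry sequence.
2. They have different $\beta_n$.
3. They have the same $\beta_n$ and different $x_n$. This uses the first paragraph.

By (1), $I$ contains no position of block $n$ except possibly that of $x_n$. By (2), it does contain that position.

If $z$ consists of ordinals, (3) with $n$ even changes $y$ without changing $z$. If $z$ is a subsequence of the generic sequence, (3) with $n$ odd changes $z$ without changing $y$. Both are contradictions. ∎
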